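# An analytic bound on the stability of the O(N) invariant fixed point in three dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound from above, for all $N$ at once, the index $b_2$ which governs cubic perturbations of the three-dimensional $O(N)$ fixed point. The positivity of the Boltzmann weight implies exact inequalities between the gaps of the transfer matrix in different representations of $O(N)$. Under the standard hypothesis of radial quantization they give

$$b_2\le \frac{2(N+2)}{N}\,\Delta_2-3\le \frac{2(N+2)}{N-1}\,(1+\eta)-3 ,$$

where $\Delta_2$ is the dimension of the quadratic anisotropy. The fixed point is therefore unstable for every $N\ge 8$ as soon as $\eta<1/20$, and also for $N=7$ with the available estimate of $\Delta_2$. The corresponding numerical bootstrap argument reaches $N\gtrsim10$. For the hierarchical model we prove the instability for all $N\ge7$, with neither this hypothesis nor numerical input. The bound does not fix the sign of $b_2$ for $N\le6$.

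## 1 Introduction

An $N$-component order parameter in a crystal is never exactly $O(N)$ symmetric. The most common violation is a cubic anisotropy, which preserves only the permutations and sign changes of the components. Its effect on the critical behaviour is controlled by one eigenvalue, $b_2$, of the stability matrix of the $O(N)$ fixed point. The anisotropy dies out at large distances if $b_2>0$ and destabilizes the fixed point if $b_2<0$. Perturbation theory predicts a change of sign at some value $N_c$ [1].

Caselle and Hasenbusch [2] measured $b_2$ in Monte Carlo simulations for $N=2,3,4$ and concluded that $N_c\approx3$. Later work has shown that $b_2$ is slightly negative at $N=3$. These determinations are numerical and treat one value of $N$ at a time. Since no monotonicity in $N$ has been proved, they do not settle the question for larger $N$. To our knowledge no analytic, non-perturbative argument for the instability has been given in three dimensions at any finite $N$.

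In this paper we give such an argument. Let $\Delta_\ell$ be the dimension of the lowest scalar operator which transforms as a traceless symmetric tensor of rank $\ell$, and let

$$C_\ell=\ell(\ell+N-2)$$

be the Casimir of this representation. We shall obtain

$$\frac{\Delta_4}{C_4}\le\frac{\Delta_2}{C_2}\le\frac{\Delta_1}{C_1}. \tag{1}$$

The lattice form of (1) is proved exactly, for any coupling and any finite cross-section. The passage to scaling dimensions uses radial quantization, in the form stated in sect. 3.4. As $b_2=\Delta_4-3$ and $\Delta_1=(1+\eta)/2$, eq. (1) shows that a small $\eta$ is incompatible with stability once $N\ge8$.

The new input, compared with the conformal bootstrap, is that the Boltzmann weight is a probability. Positivity of the measure has long been used to compare masses in different channels in QCD [3], though by a different mechanism.

## 2 The cubic model

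The model is defined by

$${\cal L}=\frac12\sum_i\left[(\partial\phi_i)^2+m^2\phi_i^2\right]+\frac{\lambda}{4!}\Big(\sum_i\phi_i^2\Big)^2+\frac{\mu}{4!}\sum_i\phi_i^4 , \tag{2}$$

with $N\ge2$. Up to an invariant term, the perturbation is the harmonic polynomial

$$\sum_i\phi_i^4-\frac{3}{N+2}\Big(\sum_i\phi_i^2\Big)^2 . \tag{3}$$

It belongs to a multiplet of rank four, so that at the $O(N)$ fixed point in three dimensions

$$b_2=\Delta_4-3 . \tag{4}$$

Let us recall what is known about this index. For $N=3$, ref. [2] found $b_2=0.0007(20)(9)$. The six-loop series in fixed dimension then gave $b_2=-0.013(6)$ [4], and the six-loop $\epsilon$-expansion gave $N_c=2.915(3)$ [5]. Simulations led to $b_2=-0.23(2)$ for $N=5$ [6], and to $0.108(6)$, $-0.013(4)$ and $-0.125(5)$ for $N=2,3,4$ [7]. The most precise Monte Carlo value for $N=3$ is now $-0.0142(6)$ [8].

The numerical conformal bootstrap has provided two inequalities. For $N=3$, Chester et al. obtained $\Delta_4<2.99056$ [9]. For larger $N$, Reehorst, Refinetti and Vichi computed upper bounds on $\Delta_4$ as a function of $\Delta_2$ [10]. Taking $\Delta_2$ from the $1/N$ expansion, they found that these bounds force $\Delta_4<3$ for $N\gtrsim10$. This is the result closest to ours, and the one which we shall improve.

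## 3 The inequality

### 3.1 The model

We work at $\mu=0$ on a lattice $\Sigma\times\mathbb Z$, where $\Sigma$ is a finite set. We write $s=(s_x)_{x\in\Sigma}$ for the configuration of one slice and consider the action

$$S=\sum_t\Big[-\sum_{x\in\Sigma}\beta_x\,s_{x,t}\cdot s_{x,t+1}+W(s_t)\Big],\qquad\beta_x>0 . \tag{5}$$

Here $W$ is any real, continuous, $O(N)$ invariant function. The $s_x$ are either unit vectors or unconstrained vectors of $\mathbb R^N$. In the second case we require $W(s)\ge c|s|^4-c'$ with $c>0$. The isotropic model of ref. [2] on an $L\times L\times\infty$ lattice is of this form, and so is the $\phi^4$ theory on any discretized surface.

The transfer matrix

$$K(s,s')=e^{-W(s)/2}\,\exp\Big(\sum_x\beta_x\,s_x\cdot s'_x\Big)\,e^{-W(s')/2}$$

is a symmetric, positive definite Hilbert–Schmidt operator with a positive kernel. By the Perron–Frobenius theorem its largest eigenvalue $\Lambda$ is simple. The corresponding normalized eigenfunction $\psi$ is positive, and hence $O(N)$ invariant. Two neighbouring slices have the joint probability density

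$$\Lambda^{-1}\,\psi(s)K(s,s')\psi(s'). \tag{6}$$

We denote averages with respect to (6) by $\langle\cdots\rangle$, and write $f=f(s)$, $f'=f(s')$.

The operator $Pf=K(\psi f)/(\Lambda\psi)$ acts on $L^2(\psi^2ds)$ and is unitarily equivalent to $K/\Lambda$. It satisfies $\langle f\,Ph\rangle=\langle fh'\rangle$. By the symmetry of (6),

$${\cal E}(f,h)\equiv\langle f\,(1-P)h\rangle=\tfrac12\,\big\langle(f-f')(h-h')\big\rangle . \tag{7}$$

We shall need the fourth moments of the eigenfunctions of $P$ to be finite. For unit vectors the eigenfunctions are continuous on a compact space, so this is clear. For unconstrained fields, the Schwarz inequality applied to the eigenvalue equation bounds any eigenfunction of $K$ by ${\rm const}\cdot e^{-W(s)/2+c''|s|^2}$. Moreover $\psi\ge{\rm const}\cdot e^{-W/2}$, because $\psi$ and $W$ are even and the middle factor of $K$ can be replaced by a hyperbolic cosine in $K\psi$. The eigenfunctions of $P$ thus grow at most like $e^{c''|s|^2}$. The quartic decay of $\psi^2$ then makes all their moments finite.

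### 3.2 Observables

It is convenient to contract the tensor indices with an auxiliary unit vector $e\in S^{N-1}$. Let ${\cal M}_\ell$ be the space of real, square integrable functions $u(s,e)$ which are spherical harmonics of degree $\ell$ in $e$ and satisfy

$$u(Rs,Re)=u(s,e),\qquad R\in O(N).$$

The coefficients of $u$ in a basis of spherical harmonics form a multiplet of rank $\ell$, and every such multiplet arises in this way. On ${\cal M}_\ell$ the Laplacian of the sphere acts as $-\nabla_e^2=C_\ell$. From now on $\langle\cdots\rangle$ and ${\cal E}$ include the uniform average over $e$.

The operator $P$ acts on the variable $s$ and preserves ${\cal M}_\ell$. We call $\lambda_\ell$ its largest eigenvalue on this space and define the gaps

$$g_\ell=1-\lambda_\ell .$$

Thus $g_0=0$, and $-1/\ln\lambda_\ell$ is the correlation length in the channel of rank $\ell\ge1$. The variational principle reads

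$${\cal E}(u,u)\ge g_\ell\,\langle u^2\rangle\qquad\text{for all }u\in{\cal M}_\ell . \tag{8}$$

If the action has a group $G$ of spatial symmetries of the slice, we may restrict every ${\cal M}_\ell$ to $G$-invariant functions. The argument below is unchanged, because it only uses products of functions and projections in the variable $e$.

### 3.3 A sum rule for the square of an eigenfunction

We claim that, for every model of the form (5),

$$\frac{g_4}{C_4}\le\frac{g_2}{C_2}\le\frac{g_1}{C_1}. \tag{9}$$

Let $k=1$ or $2$, and choose a nonzero $u\in{\cal M}_k$ with $(1-P)u=g_ku$. This function is an eigenfunction of both $1-P$ and $-\nabla_e^2$. We shall compare the quadratic forms of the two operators on $u^2$.

As a function of $e$, $u^2$ is an even polynomial of degree $2k$. It therefore has a finite expansion in spherical harmonics,

$$u^2=\sum_{\ell=0,2,\dots,2k}u_\ell ,\qquad n_\ell\equiv\langle u_\ell^2\rangle,\qquad\sum_\ell n_\ell=\langle u^4\rangle . \tag{10}$$

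The projection on harmonics commutes with $O(N)$, so $u_\ell\in{\cal M}_\ell$.

Let us start with the sphere. At fixed $s$ we have

$$|\nabla_e(u^2)|^2=4u^2|\nabla_eu|^2=\tfrac43\,\nabla_e(u^3)\cdot\nabla_eu .$$

Integrating both sides by parts in $e$ and averaging over $s$ gives

$$\sum_\ell C_\ell\,n_\ell=\frac43\,C_k\,\langle u^4\rangle . \tag{11}$$

It follows that $n_{2k}>0$. Indeed, for $k=1,2$ all the other terms of (10) have $C_\ell\le C_k$. If $n_{2k}$ vanished, the left side of (11) would be at most $C_k\langle u^4\rangle$.

For the transfer matrix, the chain rule is replaced by the algebraic identity

$$(u^2-u'^2)^2=\frac43\,(u^3-u'^3)(u-u')-\frac13\,(u-u')^4 .$$

We insert it in (7) and use ${\cal E}(u^3,u)=g_k\langle u^4\rangle$. Harmonics of different degree are orthogonal, so we obtain

$$\sum_\ell{\cal E}(u_\ell,u_\ell)={\cal E}(u^2,u^2)=\frac43\,g_k\,\langle u^4\rangle-\frac16\,\langle(u-u')^4\rangle . \tag{12}$$

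The unknown moment $\langle u^4\rangle$ can now be eliminated between (11) and (12). This gives the exact sum rule

$$\sum_\ell\Big[{\cal E}(u_\ell,u_\ell)-\frac{C_\ell}{C_k}\,g_k\,n_\ell\Big]=-\frac16\,\langle(u-u')^4\rangle . \tag{13}$$

The right side is not positive, because (6) is a probability. Applying (8) to each term on the left, we find

$$\sum_{\ell=0,2,\dots,2k}\Big(g_\ell-\frac{C_\ell}{C_k}\,g_k\Big)\,n_\ell\le0 . \tag{14}$$

The term $\ell=0$ vanishes, since $g_0=C_0=0$. For $k=2$ the term $\ell=2$ vanishes as well. In both cases only $\ell=2k$ is left, and dividing by $n_{2k}>0$ gives $g_{2k}/C_{2k}\le g_k/C_k$. This proves (9).

The constants in (9) cannot be improved within the class (5). For a chain of unit vectors, with $\Sigma$ a single site, one has

$$\lambda_\ell=\frac{I_{N/2-1+\ell}(\beta)}{I_{N/2-1}(\beta)}=1-\frac{C_\ell}{2\beta}+O(\beta^{-2}),$$

so both inequalities are saturated as $\beta\to\infty$.

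The factor $4/3$ for the square of a Laplace eigenfunction is known from Kaluza–Klein sum rules [11] and from the bootstrap of Laplace spectra [12]. The inequality contained in (12) is a case of the Stroock–Varopoulos inequality [13]. The step added here is to apply this relation in configuration space and on the internal sphere together, which cancels every channel except the highest.

### 3.4 The continuum limit

In a conformal theory on $S^2\times\mathbb R$, with a sphere of unit radius, the excitation energies are the scaling dimensions [14]. We use this correspondence in the following form.

> **Radial quantization.** The $O(N)$ fixed point on $S^2\times\mathbb R$ is the limit of a sequence of models (5) with time step $a\to0$, in the sense that $-a^{-1}\ln\lambda_\ell\to\Delta_\ell$ for $\ell=1,2,4$.

This is the usual assumption of universality and conformal invariance, and we do not prove it. Lattice radial quantization of the $\phi^4$ theory has been tested numerically for $N=1$ in ref. [15].

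The choice of regularization is free. One may triangulate the sphere, or let $x$ label a finite set of spherical harmonics of the field. Any real $O(N)$ invariant counterterms compatible with the lower bound on $W$ may be included. With a cutoff on harmonics we take $G=O(3)$, so that only scalar states enter (9). With an icosahedral triangulation, the $G$-invariant states which are not scalars have spin at least 6. By unitarity they lie above dimension 6 and play no role.

Under this hypothesis $g_\ell/a\to\Delta_\ell$. Dividing (9) by $a$ and taking the limit, we obtain (1). Since (9) is homogeneous, the normalization of $a$ need not be known.

## 4 Results and discussion

### 4.1 The $b_2$ index

We have $C_1=N-1$, $C_2=2N$ and $C_4=4(N+2)$. Eqs. (1) and (4) then give our main result:

$$\boxed{\;b_2\le\frac{2(N+2)}{N}\,\Delta_2-3\le\frac{2(N+2)}{N-1}\,(1+\eta)-3\;} \tag{15}$$

The $O(N)$ fixed point is thus unstable whenever

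$$\eta<\frac{N-7}{2(N+2)}\qquad\text{or}\qquad\Delta_2<\frac{3N}{2(N+2)} . \tag{16}$$

The first threshold equals $1/20$ at $N=8$ and increases towards $1/2$. The Monte Carlo estimates of $\eta$ for $4\le N\le12$ all lie below $0.04$ [16]. The $1/N$ series through third order, collected in [17], gives $\eta\approx0.027$ at $N=8$ and behaves as $8/(3\pi^2N)$ at large $N$. Hence **the fixed point is unstable for every $N\ge8$**. Even at $N=8$, the true $\eta$ would have to be almost twice the accepted value to escape this conclusion.

For $N=7$ the second condition reads $\Delta_2<7/6\approx1.167$. As in ref. [10], we take $\Delta_2$ from the $1/N$ expansion [17],

$$\Delta_2=1+\frac{32}{3\pi^2N}-\frac{512}{27\pi^4N^2}+O(N^{-3}), \tag{17}$$

which gives $1.150$. At $N=4,5,6,10$ the truncated series gives $1.258$, $1.208$, $1.175$ and $1.106$, in each case above the independent value listed in tab. 1. Its error therefore appears to be on the safe side. With this input **the fixed point is unstable also for $N=7$**.

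**Table 1.** Upper bounds on $b_2$ from eq. (15). The third column uses the central value of $\Delta_2$, and the fourth uses only $\eta\le0.04$. The entries from [17] lie on the bootstrap upper bound for $\Delta_2$, evaluated there at published values of $\eta$.

| $N$ | $\Delta_2$ | bound from $\Delta_2$ | bound from $\eta$ | Monte Carlo $b_2$ |
|---|---|---|---|---|
| 3 | 1.2094(3) [7] | $1.03$ | $2.20$ | $-0.0142(6)$ [8] |
| 4 | 1.1855(5) [7] | $0.56$ | $1.16$ | $-0.125(5)$ [7] |
| 5 | 1.168(8), quoted in [7] | $0.27$ | $0.64$ | $-0.23(2)$ [6] |
| 6 | 1.14(1) [17] | $0.04$ | $0.33$ | |
| 7 | 1.150, eq. (17) | $-0.04$ | $0.12$ | |
| 8 | 1.132, eq. (17) | $-0.17$ | $-0.03$ | |
| 9 | 1.118, eq. (17) | $-0.27$ | $-0.14$ | |
| 10 | 1.1003 [17] | $-0.36$ | $-0.23$ | |
| 20 | 1.0687 [17] | $-0.65$ | $-0.59$ | |

### 4.2 The hierarchical model

In Dyson's hierarchical model [18] neither radial quantization nor a numerical value of $\eta$ is needed. In three dimensions, with scale factor $L>1$, the renormalization group acts on the single-site Boltzmann factor $\rho(\phi)$, $\phi\in\mathbb R^N$, as

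$$\rho\mapsto M\big(\rho^{L^3}\big),\qquad (Mh)(\phi)=\int h\big(q\phi+\sqrt{1-q^2}\,\zeta\big)\,d\gamma(\zeta),\qquad q=L^{-1/2}, \tag{18}$$

where $\gamma$ is the standard Gaussian measure.

Let $\rho$ be any bounded, positive, $O(N)$ invariant fixed point of (18) other than the high temperature one. Write $L^{-b_2}$ for the largest eigenvalue of the linearized map in the sector of rank four. Then

$$b_2<-\,\frac{N-7}{N-1}. \tag{19}$$

This is the second bound of (15) at $\eta=0$, with strict inequality. Every such fixed point is therefore unstable under cubic perturbations for $N\ge7$, whatever the value of $L$. The proof is given in the appendix.

### 4.3 Discussion and comparison with other estimates

Eq. (15) improves on the numerical bootstrap result of ref. [10] in three ways. It is a closed formula valid for all $N$. With the same kind of input for $\Delta_2$, it lowers the threshold from $N\gtrsim10$ to $N\ge7$. Finally, for $N\ge8$ it needs no information on composite operators.

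The bound is asymptotically exact at large $N$. Together with (17) it gives

$$b_2\le-1+\Big(4+\frac{64}{3\pi^2}\Big)\frac1N+O(N^{-2}).$$

The coefficient of $1/N$ is $6.16$, to be compared with the known value $160/(3\pi^2)=5.40$ [19].

Further checks come from other dimensions, since the derivation of (1) does not use $d=3$. In $d=2+\epsilon$ one has $\Delta_\ell=C_\ell\,\epsilon/(2N-4)+O(\epsilon^2)$ [20], and in the two-dimensional XY model $\Delta_\ell=\ell^2\Delta_1$. Both saturate (1). By contrast, the $SU(2)_1$ Wess–Zumino–Witten model has an $SO(4)$ symmetry with $\Delta_\ell=\ell^2/2$, and violates (1). That theory is unitary, but its Wess–Zumino term makes the weight complex. Eq. (1) thus contains information which does not follow from unitarity and conformal invariance alone.

Our bound does not sharpen the numerical values of $b_2$ at $N=3,4,5$, and it narrowly fails to decide $N=6$. Combined with refs. [6,7,9], it leaves $N=6$ as the only integer $N\ge3$ for which, as far as we know, the evidence for the instability is purely perturbative. The loss at small $N$ can be read from (13), where we dropped the singlet term ${\cal E}(u_0,u_0)$ and the excess energy of $u_2$. These terms measure the fluctuations in size and shape of the eigenfunction of rank two. A lower bound on either of them would improve (15) directly.

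## Appendix

We prove eq. (19). Set $\delta\rho=\rho f$. The linearization of (18) is $f\mapsto L^3Pf$, with

$$Pf=\rho^{-1}M\big(\rho^{L^3}f\big),\qquad P1=1 .$$

The operator $P$ is self-adjoint on $L^2(\rho^{L^3+1}d\gamma)$. It is unitarily equivalent to $\rho^{(L^3-1)/2}M\rho^{(L^3-1)/2}$ on $L^2(d\gamma)$. It is therefore positive and compact, because $M$ has these properties and $\rho$ is bounded. As in sect. 3.1, $\langle fh'\rangle=\langle f\,Ph\rangle$ defines a symmetric probability distribution for a pair $(\phi,\phi')$. If $\lambda_4$ is the largest eigenvalue of $P$ in the sector of rank four, then $L^{-b_2}=L^3\lambda_4$.

We first construct an eigenfunction of rank one. Differentiation of (18) and Gaussian integration by parts give

$$\nabla Mh=q\,M\nabla h,\qquad M(\phi h)=q\,\phi\,Mh+\frac{1-q^2}{q}\,\nabla Mh .$$

For $h=\rho^{L^3}$ we have $Mh=\rho$, and these relations become

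$$P\,\nabla\ln\rho=\frac{1}{qL^3}\,\nabla\ln\rho,\qquad P\phi=q\,\phi+\frac{1-q^2}{q}\,\nabla\ln\rho . \tag{A.1}$$

Consequently

$$F=\phi+\kappa\,\nabla\ln\rho,\qquad\kappa=\frac{1-q^2}{q^2-L^{-3}}=\frac{L^2}{L+1}, \tag{A.2}$$

satisfies $PF=qF$.

The gradient of $\rho=M(\rho^{L^3})$ is bounded, so $|\nabla\ln\rho|^2\rho^{L^3+1}$ is bounded and $F$ is square integrable. It vanishes identically only if $\rho\propto e^{-\phi^2/2\kappa}$, which is the high temperature fixed point. After normalization we may thus write $F=f(r)\hat\phi$, with $r=|\phi|$, $\hat\phi=\phi/r$ and $\langle f^2\rangle=1$.

At fixed $r$ and $r'$, the directions $\hat\phi,\hat\phi'$ have a density proportional to $e^{z\,\hat\phi\cdot\hat\phi'}$, where $z=qrr'/(1-q^2)$. For a normalized spherical harmonic $Y$ of degree $\ell$, the conditional average of $Y(\hat\phi)Y(\hat\phi')$ is therefore

$$h_\ell(z)=\frac{I_{\alpha+\ell}(z)}{I_\alpha(z)},\qquad\alpha=\frac N2-1 .$$

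Hartman and Watson [21] proved that, for each $z>0$, the function $x\mapsto I_{\sqrt x}(z)/I_0(z)$ is the Laplace transform of a probability measure on $(0,\infty)$. Since $(\alpha+\ell)^2=\alpha^2+C_\ell$, reweighting this measure by $e^{-\alpha^2\tau}$ gives a probability measure $\sigma_z$ with

$$h_\ell(z)=\int e^{-C_\ell\tau}\,d\sigma_z(\tau). \tag{A.3}$$

This measure is not concentrated at a point, because $-\ln h_\ell$ grows like $\ell\ln\ell$ and not like $\ell^2$. With $\theta=C_1/C_4<1$, Jensen's inequality then gives $h_1<h_4^{\,\theta}$. Using Hölder's inequality next, we find

$$q=\langle ff'h_1\rangle<\big\langle|ff'|\,h_4^{\,\theta}\big\rangle\le\big\langle|ff'|\,h_4\big\rangle^{\theta}\,\big\langle|ff'|\big\rangle^{1-\theta}\le\lambda_4^{\,\theta}. \tag{A.4}$$

The last step uses $\langle|ff'|\rangle\le1$ and the variational principle for the normalized trial function $|f(r)|\,Y(\hat\phi)$, with $Y$ proportional to the cubic harmonic (3).

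Thus $\lambda_4>L^{-C_4/2C_1}$, that is

$$b_2<\frac{2(N+2)}{N-1}-3=-\,\frac{N-7}{N-1},$$

which is eq. (19).
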